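\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\Mb}{\bar{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\title{Ordinary Prym varieties by smoothing one node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozman and Pries proved that the unramified $\mathbb Z/\ell$-covers of the curves in a component of a $p$-rank stratum of $\cM_g$ form an irreducible family whose generic Prym variety is ordinary, apart from one excluded stratum in genus two. For $\ell=2$ they also found almost ordinary Pryms in codimension one. We deduce both theorems from the Hasse--Witt matrix of a smoothing $z_1z_2=t$ of a separating node, computed modulo $t^2$. The proof of ordinarity needs neither monodromy nor a compactified moduli space of covers. It applies to all cyclic covers of degree prime to $p$ and to every stratum.
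\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a prime $\ell\neq p$. Let $\pi:Y\to X$ be a connected unramified $\mathbb Z/\ell$-cover of a smooth projective curve of genus $g\ge2$. Up to isogeny, the Jacobian $J_Y$ is the product of $J_X$ and the \emph{Prym variety} $P_\pi$. The Prym is called \emph{ordinary} when its $p$-rank is $\dim P_\pi$, and \emph{almost ordinary} when its $p$-rank is one less.

Write $\mathcal R_{g,\ell}$ for the moduli stack of these covers and $\Pi_\ell:\mathcal R_{g,\ell}\to\cM_g$ for the finite \'etale map which remembers only $X$. Write $\cM_g^f$ for the locus of smooth curves of $p$-rank $f$, and $\Theta_X$ for Raynaud's theta divisor (see Section~\ref{Stheta}). Nakajima \cite{Na} showed that the generic curve of genus $g$ has only ordinary Pryms. Ozman and Pries \cite[Theorems 1.1 and 1.2]{OP} obtained the following two theorems for curves of given $p$-rank. This paper gives a new proof of them.

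\begin{theorem}\label{T1}
Suppose $g\ge2$, $0\le f\le g$ and $(g,f)\ne(2,0)$. For every irreducible component $S$ of $\cM_g^f$:
\begin{enumerate}
\item (See Theorems \ref{Tord} and \ref{Tirr}) The stack $\Pi_\ell^{-1}(S)$ is irreducible of dimension $2g-3+f$, and $P_\pi$ is ordinary at its generic point.
\item (See Section \ref{Stheta}) For the generic curve $X$ of $S$, no point of order $\ell$ lies on $\Theta_X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Suppose $\ell=2$, $g\ge2$ and $0\le f\le g$. If $p=3$, suppose also that $f\ge2$. For every irreducible component $S$ of $\cM_g^f$:
\begin{enumerate}
\item (See Theorem \ref{Talm}) The covers with almost ordinary Prym form a non-empty locus of pure codimension one in $\Pi_2^{-1}(S)$.
\item (See Section \ref{Stheta}) The curves $X$ with a point of order $2$ on $\Theta_X$ form a non-empty locus of pure codimension one in $S$.
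\end{enumerate}
\end{theorem}

The natural approach is to degenerate $X$ to a union $C_1\cup C_2$ of two curves of smaller genus. If the cover is non-trivial over both, its Prym is ordinary by induction. The difficulty is that the cover may become trivial over a non-ordinary $C_i$, and then the limit Prym is not ordinary. In \cite{OP} this case is avoided by means of the monodromy theorem of Achter and Pries \cite[Theorem 4.5]{AP08}.

Our observation is that this case need not be avoided. In a suitable smoothing $z_1z_2=t$ of the node, the determinant of the Hasse--Witt matrix of $X$ is $d_1d_2-(\text{unit})\,t^2$, where $d_i$ is the determinant for $C_i$. For a character of the cover which is trivial only on $C_1$, the corresponding determinant is $d_1+O(t^2)$, up to a unit. If $X$ remains non-ordinary, then $d_1$ properly divides $t^2$, so the second determinant cannot vanish. The non-ordinarity of the curve thus forces the ordinarity of the Prym.

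The paper is organized as follows. Section~\ref{Sback} fixes notation and states the results we quote. Section~\ref{Snode} carries out the computation modulo $t^2$, and Section~\ref{Sord} deduces ordinarity. Section~\ref{Sirr} proves irreducibility. This clause is quoted from \cite{AP08} in \cite{OP}, and a reader content to do the same can skip that section. We derive it from the same matrix and the known case of abelian varieties of dimension at most three. Section~\ref{Salm} treats almost ordinary Pryms. Section~\ref{Stheta} translates the results to $\Theta_X$ and compares the argument with earlier work.

\section{Frobenius and the $p$-rank strata}\label{Sback}

In this section we express the $p$-rank of a Prym in terms of Frobenius, and find curves with an elliptic tail in the closure of each component of $\cM_g^f$. The notation $x\doteq y$ means that $x$ is a unit times $y$.

\subsection{Torsion bundles}\label{Stors}

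A \emph{torsion bundle} is a line bundle $L$ with $L^n\simeq\cO$ for some $n$ prime to $p$. On a curve $X$ of compact type over a local ring, $H^1(X,L)$ is free and commutes with base change. Absolute Frobenius gives a $p$-linear map
\[F:H^1(X,L)\to H^1(X,L^p)\]
between modules of the same rank. Its determinant, defined up to a unit, is denoted $h_L$. Over a perfect field, the $p$-rank of $X$ is the stable rank of $F$ on $H^1(X,\cO)$, and the $a$-number $a(X)$ is the dimension of its kernel.

If $L$ has order $\ell$ and defines the cover $\pi$, then $\pi_*\cO_Y=\bigoplus_{i=0}^{\ell-1}L^i$. The $p$-rank of $P_\pi$ is therefore the stable rank of $F$ on $\bigoplus_{i=1}^{\ell-1}H^1(X,L^i)$. In particular, $P_\pi$ is ordinary if and only if $h_{L^i}\ne0$ for $0<i<\ell$.

\subsection{Quoted results}

Let $V_g^f\subset\Mb_g$ be the closed locus of stable curves of $p$-rank at most $f$.

\begin{theorem}[{\cite[2.1, 2.3--2.5]{FvdG}}]\label{TFG}
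Let $g\ge2$.
\begin{enumerate}
\item In a family of stable curves over an irreducible base, the locus where the $p$-rank is below its generic value is empty or of pure codimension one.
\item The locus $V_g^f$ has pure dimension $2g-3+f$.
\item A complete subvariety of the locus of curves of compact type has dimension at most $2g-3$. If equality holds, it contains a chain of $g$ elliptic curves.
\end{enumerate}
\end{theorem}

The next theorem is used only in Section~\ref{Sirr}, and only for $g=2,3$.

\begin{theorem}[{\cite{CO}, see also \cite[Section 3]{Yu}}]\label{TCO}
Let $N\ge3$ be prime to $p$. The $p$-rank $f$ stratum of the moduli space of $g$-dimensional principally polarized abelian varieties with symplectic level $N$ structure is irreducible, unless $f=0$ and $g\le2$.
\end{theorem}

\subsection{Elliptic tails}\label{Stails}

Define $V_{g;n}^f\subset\Mb_{g;n}$ in the same way, allowing $g=1$. It has pure dimension $2g-3+f+n$, and each of its components contains all markings of the curves which occur in it. The $p$-rank is additive at a separating node and grows by one when two points of a connected curve are glued. So the preimage of $V_g^f$ under any clutching map has pure dimension $2g-4+f$. For $\kappa_0:\Mb_{g-1;2}\to\Mb_g$ this preimage is $V_{g-1;2}^{f-1}$. For $\kappa:\Mb_{g-1;1}\times\Mb_{1;1}\to\Mb_g$ its components are of two types:
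\begin{itemize}
\item[(I)] $Z'\times\Mb_{1;1}$, where $f>0$ and $Z'$ is a component of $V_{g-1;1}^{f-1}$;
\item[(II)] $Z'\times\{E\}$, where $f<g$, $Z'$ is a component of $V_{g-1;1}^{f}$, and $E$ is supersingular.
\end{itemize}
Comparing dimensions has two consequences. First, the components $Z$ of $V_g^f$ are the closures of the components of $\cM_g^f$. Second, since a clutching map is \'etale locally the inclusion of a Cartier divisor, the preimage of $Z$ is a union of components of the preimage of $V_g^f$.

The following facts are known from \cite[Proposition 3.4]{AP08} and \cite[Section 4.3]{AP14}. We include a proof along the same lines.

\begin{lemma}\label{Ltail}
Let $g\ge2$ and let $Z$ be a component of $V_g^f$.
\begin{enumerate}
\item If $f>0$, then $\kappa^{-1}(Z)$ has a component of type {\rm(I)}, and $Z$ contains a component of $V_g^{f-1}$.
\item If $f<g$, then $\kappa^{-1}(Z)$ has a component of type {\rm(II)}.
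\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem~\ref{TFG}(3), $\kappa_0^{-1}(Z)$ is non-empty, so it contains a component of $V_{g-1;2}^{f-1}$. Letting the two marked points collide gives a curve in $Z$ whose tail is a nodal cubic. That tail is not supersingular, so the corresponding point of $\kappa^{-1}(Z)$ lies on a component of type (I). On this component the $p$-rank drops when the tail becomes supersingular. Now apply Theorem~\ref{TFG}(1),(2).

(2) For $f=0$ use Theorem~\ref{TFG}(3). For $(g,f)=(2,1)$ use (1) and exchange the two factors. In the other cases, take $Z'$ from (1). By induction on $g$, it contains a curve $C\cup E$ with $E$ a supersingular tail and $C$ of $p$-rank $f-1$. Attach an ordinary elliptic curve to $C$. This gives a curve in $Z$ in which the complement of the tail $E$ has $p$-rank $f$. The corresponding point of $\kappa^{-1}(Z)$ lies on no component of type (I).
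\end{proof}

\subsection{Branches}

Let $X_0$ be a stable curve over an algebraically closed field $K\supset k$. A \emph{branch} of $V_g^f$ at $X_0$ is a reduced irreducible component of the preimage of $V_g^f$ in the universal deformation space $\Spec K[[y_1,\dots,y_{3g-3}]]$. This space is flat over $\Mb_g$. Hence each branch dominates a component of $V_g^f$, and each component through $X_0$ is dominated by a branch. In particular, the generic curve of a branch is smooth.

\section{Frobenius near a separating node}\label{Snode}

This section contains the computation on which the rest of the paper depends.

\subsection{Curves of $a$-number one}

Let $(C,x)$ be a smooth pointed curve over a perfect field $K$, with local parameter $z$ at $x$. Then
\[H^1(C,\cO)=K((z))\big/\big(\cO(C-x)+K[[z]]\big).\]
Suppose $a(C)=1$, and let $v\in K((z))$ represent a generator of $\ker F$. Write
\begin{equation}\label{Ephi}
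v^p=\varphi+w,\qquad \varphi\in\cO(C-x),\quad w\in K[[z]].
\end{equation}
The differential $\omega=d\varphi=-dw$ is regular on $C$. It is non-zero, for otherwise $\varphi$ and $w$ would be $p$th powers and $v$ would represent $0$. So $\omega$ spans the one-dimensional kernel of the Cartier operator.

Call $(C,x)$ \emph{good} if $a(C)=1$ and $\omega(x)\ne0$. On a curve of $a$-number one this excludes only finitely many $x$, and on a supersingular elliptic curve it excludes none. If $(C,x)$ is good, then
\begin{equation}\label{Egood}
w'(0)\ne0\qquad\text{and}\qquad [1/z]\notin F\,H^1(C,\cO).
\end{equation}
For the second assertion, note that the functional $u\mapsto{\rm Res}_x(u\omega)$ on $H^1(C,\cO)$ is non-zero on $1/z$. It kills every $u^p$, because $u^p\omega$ is exact.

\subsection{The matrix modulo $t^2$}

Let $(R,\fm)$ be a complete noetherian local $k$-algebra with perfect residue field $K$. When a bundle other than $\cO$ is involved, we take $K$ algebraically closed. Let $X/R$ be a stable curve whose closed fiber $X_0$ is obtained by gluing smooth pointed curves $(C_1,x_1)$ and $(C_2,x_2)$. The completed local ring of $X$ at the node is $R[[z_1,z_2]]/(z_1z_2-t)$ for some $t\in\fm$.

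If a torsion bundle $L$ is non-trivial on both $C_i$, then normalization gives an exact sequence
\begin{equation}\label{Eboth}
0\to L|_{\rm node}\to H^1(X_0,L)\to H^1(C_1,L)\oplus H^1(C_2,L)\to0.
\end{equation}
It is compatible with $F$, which is bijective on the one-dimensional left term. For all other $L$, the right-hand map is an isomorphism, and the next lemma applies.

\begin{lemma}\label{Lmatrix}
There are smooth deformations $\cC_i$ of $C_i$ over $\Lambda=R/t^2$ with the following property. Let $L$ be a torsion bundle on $X$ which is trivial on $C_1$ or on $C_2$, and let $L_i$ be the torsion bundle on $\cC_i$ lifting $L|_{C_i}$. In suitable bases, the matrix of $F$ on $H^1(X,L)$ is
\[\begin{pmatrix}A_1&tB_1\\ tB_2&A_2\end{pmatrix},\]
where $A_i$ reduces modulo $t^2$ to a matrix of $F$ on $H^1(\cC_i,L_i)$.

If $L=\cO$ and both $(C_i,x_i)$ are good, then modulo $\fm$ the maps $B_1:\ker A_2\to\coker A_1$ and $B_2:\ker A_1\to\coker A_2$ are isomorphisms.
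\end{lemma}

\begin{proof}
Work over $\Lambda$. Since $t$ is nilpotent, the complement of the node is a disjoint union of affine curves $U_1,U_2$. The punctured formal neighborhood of the node has coordinate ring $\Lambda((z_1))\times\Lambda((z_2))$. Define $\cC_i$ by gluing $\Spec\Lambda[[z_i]]$ to $U_i$. Fix $L^n\simeq\cO$ and trivialize $L$ at the node by a section whose $n$th power is $1$. This extends $L|_{U_i}$ to $L_i$. If $L|_{C_i}$ is trivial, then the trivialization extends over $\cC_i$, because $\mu_n$-torsors lift uniquely.

The group $H^1(X_\Lambda,L)$ is the quotient of $\Lambda((z_1))\oplus\Lambda((z_2))$ by $L(U_1)\oplus L(U_2)$ and by the functions regular at the node. As $t^2=0$, the latter are spanned by
\[(1,1),\qquad(z_1,\,t/z_2),\qquad(t/z_1,\,z_2),\qquad z_1^2\Lambda[[z_1]]\oplus z_2^2\Lambda[[z_2]].\]
One of the $L_i$ is trivial, so one of $(1,0)$ and $(0,1)$ has class zero, and hence both do. Therefore
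\begin{equation}\label{Emove}
[(w,0)]=-t\,w'(0)\,[(0,1/z_2)]\qquad\text{for all }w\in\Lambda[[z_1]].
\end{equation}
The same holds with the two sides exchanged, and with $L^p$ in place of $L$.

Choose Laurent series in $z_i$ representing a basis of $H^1(\cC_i,L_i)$. Together they give a basis of $H^1(X_\Lambda,L)$, as they do modulo $\fm$. Do the same for $L^p$, and lift both bases to $R$. Let $u$ be a basis element on the first side. Then $u^p$ is the sum of the combination of basis elements given by Frobenius on $\cC_1$, an element of $L^p(U_1)$, and some $w_u\in\Lambda[[z_1]]$. By \eqref{Emove}, the last term contributes $-t\,w_u'(0)[(0,1/z_2)]$. Here $1/z_2$ may be replaced by its expansion in the basis of $H^1(\cC_2,L_2^p)$: the error is divisible by $t$, again by \eqref{Emove}, and $t^2=0$. The second side is symmetric. This gives the block form, with
\[B_2(u)\equiv-w_u'(0)\,[1/z_2]\pmod t\]
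and a similar formula for $B_1$. The last assertion now follows from \eqref{Egood}.
\end{proof}

\subsection{Non-ordinary smoothings}

\begin{proposition}\label{Pkey}
Suppose that both $(C_i,x_i)$ are good, $R$ is a domain, $t\ne0$ and $h_\cO=0$. Then the generic fiber of $X$ has $a$-number one. Moreover, there are $d_1,d_2\in\fm$ with $d_1d_2\doteq t^2$ for which the following holds. Let $L$ be a non-trivial torsion bundle on $X$ such that, for each $i$, either $L|_{C_i}$ is trivial or $h_{L|_{C_i}}\ne0$. Then
\[h_L\doteq\begin{cases}1&\text{if $L$ is non-trivial on both components,}\\ d_i&\text{if $L$ is trivial on $C_i$.}\end{cases}\]
In particular, $h_L\ne0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lmatrix} to $\cO$. Each $A_i$ has corank one modulo $\fm$, so row and column operations within the blocks make it diagonal, with all diagonal entries but the last equal to $1$. The lower right entries of $B_1$ and $B_2$ are then units. Use the $g-2$ entries equal to $1$ to clear their rows and columns. This changes the remaining four entries by multiples of $t^2$, and leaves
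\[\begin{pmatrix}d_1&tb_1\\ tb_2&d_2\end{pmatrix},\qquad b_i\in R^\times,\qquad d_i\equiv\det A_i\pmod{t^2}.\]
This matrix is non-zero and has determinant zero. So the generic $a$-number is one, and $d_1d_2=b_1b_2t^2$.

If $L$ is non-trivial on both components, then $h_L$ is a unit by \eqref{Eboth}. Suppose $L$ is trivial on $C_1$, say, and apply Lemma~\ref{Lmatrix} to $L$. Modulo $t^2$, the determinant $h_L$ is the product of the determinants of the diagonal blocks. The first is $d_1$ times a unit, since $L_1$ is trivial, and the second is a unit. Finally $t^2\in d_1\fm$, so $h_L\doteq d_1$.
\end{proof}

\section{Ordinary Pryms}\label{Sord}

We now prove the ordinarity assertion of Theorem~\ref{T1}(1), in a stronger form.

\begin{theorem}\label{Tord}
Let $g\ge2$ and $0\le f\le g$, and let $X$ be the geometric generic curve of a component $Z$ of $V_g^f$. Then $h_L\ne0$ for every non-trivial torsion bundle $L$ on $X$. In particular, all unramified $\mathbb Z/\ell$-covers of $X$ have ordinary Pryms. If $f=0$, then $a(X)=1$.
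\end{theorem}

\begin{proof}
First let $f=0$. We induct on $g$, starting from a supersingular elliptic curve, which has $a$-number one and $H^1(L)=0$ for non-trivial $L$. By Lemma~\ref{Ltail}(2), $Z$ contains a curve $C\cup_xE$, where $E$ is supersingular, $C$ is the geometric generic curve of a component of the $p$-rank zero locus in genus $g-1$, and $x\in C$ is arbitrary. By induction $a(C)=1$, so we can choose $x$ with $(C,x)$ good.

Let $\Spec R$ be a branch at $C\cup_xE$ which dominates $Z$. For $n$ prime to $p$, the group scheme ${\rm Pic}^0[n]$ is finite \'etale over $R$, hence constant. So every torsion bundle on the geometric generic fiber extends to a torsion bundle over $R$. By the inductive hypothesis, Proposition~\ref{Pkey} applies to all the non-trivial ones. This proves the theorem for $f=0$.

For general $f$, Lemma~\ref{Ltail}(1) shows that $X$ specializes to the generic curve of a component of $V_g^0$. A non-trivial torsion bundle specializes to a non-trivial one, and $h_L\ne0$ is an open condition.
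\end{proof}

\section{Irreducibility}\label{Sirr}

In this section we show that $\Pi_\ell^{-1}(S)$ is irreducible. To carry monodromy from the boundary into $S$, we need to know how Galois permutes the branches of $V_g^0$ at a boundary point. Lemma~\ref{Lmatrix} answers this, because it yields binomial equations for these branches.

\subsection{Local equations}

We use a fact of linear algebra. Let $F$ be a $p$-linear operator over a perfect field. If $u,Fu,\dots,F^{m-1}u$ is a basis and $F^mu=\sum_{j<m}a_jF^ju$, then $F$ has stable rank at most $f$ exactly when $a_j=0$ for all $j<m-f$.

\begin{lemma}\label{Lsmooth}
Let $C$ be a smooth curve of genus $m\ge1$, $p$-rank zero and $a$-number one over a perfect field $K$, with $C(K)\neq\emptyset$. On a versal deformation of $C$, let $u\in H^1(\cO)$ have reduction outside $F\,H^1(C,\cO)$. Then $u,\dots,F^{m-1}u$ is a basis, and the coefficients of $F^mu=\sum_{j<m}a_jF^ju$ are part of a regular system of parameters. In particular, for $m\geq 2$, each $V_m^f$ has just one branch at $C$.
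\end{lemma}

\begin{proof}
On $H^1(C,\cO)$, the operator $F$ is nilpotent with one Jordan block. So we have a basis, the $a_j$ vanish at the closed point, and $F^{m-1}u$ reduces to a generator $v$ of $\ker F$. Write $v^p=\varphi+w$ as in \eqref{Ephi}. For $\xi\in K((z))\frac{d}{dz}$, deform $C$ over $K[\epsilon]/\epsilon^2$ by regluing the formal disc with $1+\epsilon\xi$. Then $\varphi+\epsilon\xi(\varphi)$ has class zero, so $F$ sends every lift of $v$ to $-\epsilon[\xi(\varphi)]$. Since $d\varphi\ne0$, the series $\xi(\varphi)$ can be any element of $K((z))$. Thus the differential of $(a_0,\dots,a_{m-1})$ is surjective.
\end{proof}

\begin{proposition}\label{Pbranch}
Let $(C,x)$ be good, of genus $m=g-1$ and $p$-rank zero, over a perfect field $K\supset k$. Let $E/k$ be a supersingular elliptic curve. After $K$ is replaced by a cyclic extension, $\Gal(\bar K/K)$ fixes every branch of $V_g^0$ at $(C\cup_xE)_{\bar K}$.
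\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lmatrix} to $\cO$ on the universal deformation of $C\cup_xE$ over $K$. Let $e$ be the basis vector belonging to $E$. Then
\[Fe=se+tu,\]
where $u$ is the column $B_1$, whose reduction lies outside $F\,H^1(C,\cO)$. So $u,\dots,F^{m-1}u,e$ is a basis, and we can write
\begin{equation}\label{Erel}
F^mu-\sum_{j<m}a_jF^ju=\theta e.
\end{equation}
The locus $t=0$ is the product of the deformation spaces of $(C,x)$ and $E$. By Lemma~\ref{Lsmooth} for each factor, $a_0,\dots,a_{m-1},s,t$ are part of a regular system of parameters. In the basis of Lemma~\ref{Lmatrix}, the $e$-coordinate of each $F^ju$ is divisible by $t$. That of $F^mu$ is $t$ times a unit, because $F^{m-1}u$ reduces to a generator of $\ker F$ on $C$. Hence $\theta\doteq t$.

Put $\sigma=s\theta^{p-1}$, so that $(F-\sigma)(\theta e)=\theta^pt\,u$. Applying $F-\sigma$ to \eqref{Erel} gives
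\[F^{m+1}u=(\theta^pt-\sigma a_0)u+\sum_{0<j<m}(a_{j-1}^p-\sigma a_j)F^ju+(a_{m-1}^p+\sigma)F^mu.\]
Adjoin to $K$ a $(p+1)$st root of the residue of the unit $(\theta/t)^p$. Then $\theta^pt=\tilde t^{\,p+1}$ and $\sigma=\tilde s\,\tilde t^{\,p-1}$ for new parameters $\tilde t\doteq t$ and $\tilde s\doteq s$. Where $t\ne0$, the vectors $u,\dots,F^mu$ form a basis, so the $p$-rank zero locus there is
\[\sigma a_0=\tilde t^{\,p+1},\qquad \sigma a_j=a_{j-1}^p\quad(0<j<m),\qquad \sigma=-a_{m-1}^p.\]

For $\tilde t\ne0$, these binomial equations force all of $a_0,\dots,a_{m-1},\tilde s$ to be non-zero, and they have finitely many solutions for each value of $\sigma$. They therefore define a coset of a one-dimensional subgroup of $\mathbb G_m^{m+2}$ over $k$. This is a finite union of monomial curves $\tau\mapsto(c_i\tau^{n_i})_i$ with $c_i\in k$, each having at most one formal branch at the origin. No branch of $V_g^0$ lies in $t=0$. So each branch is the germ of one of these curves times the space of the remaining parameters, and is fixed by Galois.
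\end{proof}

\subsection{Level structures}

Let $W=\mathbb F_\ell^{2g}$ and $\Gamma=\Sp(W)$. The pairs $(X,\alpha)$, with $X$ of compact type and $\alpha:W\to J_X[\ell]$ a symplectic isomorphism, form an \'etale $\Gamma$-torsor over the locus of curves of compact type. Recall that $\Gamma$ is generated by transvections and is perfect for $g\ge3$.

\begin{theorem}\label{Tirr}
Let $g\geq 2$ and $(g,f)\ne(2,0)$. Let $S$ be a component of $\cM_g^f$, with closure $Z$. The preimage of $Z$ in this torsor is irreducible. Consequently $\Pi_\ell^{-1}(S)$ is irreducible of dimension $2g-3+f$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since $\Pi_\ell^{-1}(S)$ is a quotient of the preimage of $S$. Let $Q$ be a component of the preimage of $Z$ and let $G\subset\Gamma$ be its stabilizer. As $\Gamma$ permutes the components transitively, we must show that $G=\Gamma$. We induct on $g$.

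\smallskip
{\bf The case $g\le3$.} Here $Q$ has the dimension of the corresponding stratum of abelian varieties with level $\ell$ structure, which is irreducible by Theorem~\ref{TCO} with $N=\ell^2$. By Torelli's theorem, a point of that stratum determines $(X,\alpha)$, for $X$ smooth, up to the sign of $\alpha$. So $[\Gamma:G]\le2$. For $g=2$, the hyperelliptic involution identifies $(X,\alpha)$ with $(X,-\alpha)$, and for $g=3$, the group $\Gamma$ is perfect. In both cases $G=\Gamma$.

\smallskip
{\bf The case $g\ge4$, $f=0$.} Suppose $(X,\alpha)\in Q$ and $X$ has an elliptic tail $E$. Put $H=\alpha^{-1}(E[\ell])$. We claim that $G\supset\Sp(H^\perp)$.

The dimension count of Section~\ref{Stails} applies equally to $Q$. So, keeping $H$ fixed, we may assume that $X=C\cup_xE$ with $(C,x)$ generic in a component of $V_{g-1;1}^0$. Then $(C,x)$ is good by Theorem~\ref{Tord}. It is defined over the perfect closure $K$ of the function field of the corresponding locus in the Hilbert scheme of pointed tricanonical curves. By induction, $\Gal(\bar K/K)$ acts on $W$, via $\alpha$, through the whole of $\Sp(H^\perp)$. This group is perfect, so the same is true after the cyclic extension in Proposition~\ref{Pbranch}.

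A level structure on $X$ extends uniquely over each branch at $X$. Choose a branch $\mathfrak b$ such that $(\mathfrak b,\alpha)$ dominates $Q$. For $\gamma\in\Gal(\bar K/K)$, the conjugate $(\gamma\mathfrak b,\gamma\alpha)=(\mathfrak b,\gamma\alpha)$ also dominates $Q$, since $Q$ is defined over $k$. Thus $\alpha^{-1}\gamma\alpha\in G$, which proves the claim.

By Theorem~\ref{TFG}(3), $Q$ has a point above a chain of elliptic curves. The two ends of the chain give a decomposition $W=H\perp W_0\perp H'$ with $W_0\ne0$, and $G$ contains $\Sp(H\oplus W_0)$ and $\Sp(W_0\oplus H')$. The second group moves any vector into $H\oplus W_0$, and the first is transitive on the non-zero vectors of that space. So $G$ is transitive on $W-\{0\}$. It contains all transvections along a vector of $W_0$, hence all transvections. Therefore $G=\Gamma$.

\smallskip
{\bf The case $g\ge4$, $f>0$.} By Lemma~\ref{Ltail}(1), $Z$ contains a component $Z_0$ of $V_g^0$. By the previous case, just one point of the torsor lies above the generic point of $Z_0$. Every component of the preimage of $Z$ passes through it. By Theorem~\ref{Tord} and Lemma~\ref{Lsmooth}, $V_g^f$ has only one branch there, so there is only one such component.
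\end{proof}

Theorems~\ref{Tord} and~\ref{Tirr} together give Theorem~\ref{T1}(1).

\section{Almost ordinary Pryms}\label{Salm}

Throughout this section $\ell=2$, so $p$ is odd. Section~\ref{Sirr} is not used.

\begin{theorem}\label{Talm}
Let $g\ge2$ and $0\le f\le g$, with $f\ge2$ if $p=3$. For each component $S$ of $\cM_g^f$, the almost ordinary locus in $\Pi_2^{-1}(S)$ is non-empty and of pure codimension one.
\end{theorem}

\begin{proof}
The non-ordinary locus in $\Pi_2^{-1}(S)$ is given locally by $h_L=0$. By Theorem~\ref{Tord}, it is empty or of pure codimension one. The almost ordinary locus is open in it, so it suffices to find one point. Let $Z$ be the closure of $S$.

\smallskip
{\bf Genus two, $p\ge5$.} Suppose first that $f=0$, so that $Z$ is a complete curve in the locus of compact type. Choose a smooth projective curve $T$ covering $Z$, with family $\psi:X\to T$, such that the $15$ points of order two come from torsion bundles $L$ on $X$. Let $\lambda=-\deg R^1\psi_*\cO$, and let $\delta=\sum\ord(t)$, summed over the singular fibers. Then $\delta>0$ by Lemma~\ref{Ltail}(2). Mumford's relation $10\lambda=\delta_0+2\delta_1$ on $\Mb_2$ \cite{Mu} gives $5\lambda=\delta$.

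Since $L$ is torsion, $\chi(X,L)=\chi(X,\cO)$, so the line bundle $R^1\psi_*L$ has degree $-\lambda$. Thus each $h_L$ is a non-zero section of a line bundle of degree $(p-1)\lambda$. The fifteen sections have $3(p-1)\delta$ zeros in all.

A singular fiber consists of two supersingular elliptic curves $C_1,C_2$. Three of the $L$ are trivial on $C_1$, three on $C_2$, and nine on neither. By Proposition~\ref{Pkey}, this fiber accounts for $3\ord(d_1)+3\ord(d_2)=6\ord(t)$ zeros. So there are $3(p-3)\delta>0$ zeros at smooth fibers. At each of them the Prym is a supersingular elliptic curve, as required.

For $f=1,2$, induct on $f$. By Lemma~\ref{Ltail}(1), the divisor $h_L=0$ on $\Pi_2^{-1}(Z\cap\cM_2)$ is non-empty. By Theorem~\ref{Tord}, it shares no component with the divisor where the curve has $p$-rank less than $f$. So it meets $\Pi_2^{-1}(S)$.

\smallskip
{\bf Genus two, $p=3$.} Here $S=\cM_2^2$. The curve $y^2=(x^3-x)(x^2+1)=x^5-x$ is ordinary, as its Cartier--Manin matrix is $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Adjoining $\sqrt{x^2+1}$ gives an unramified double cover whose Prym is isogenous to the supersingular curve $y^2=x^3-x$.

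\smallskip
{\bf Inductive step.} Let $g\ge3$. By Lemma~\ref{Ltail}, there are an elliptic curve $E$ and a component $S'$ of $\cM_{g-1}^{\min(f,g-1)}$ such that all curves $C\cup_xE$ with $C\in S'$ lie in $Z$ and have $p$-rank $f$. By induction, choose $C\in S'(k)$ with a bundle of order two for which $F$ has stable rank $g-3$. Extend it to a bundle $L$ of order two on $X_0=C\cup_xE$ which is non-trivial on $E$. By \eqref{Eboth}, $F$ has stable rank $g-2$ on $H^1(X_0,L)$.

Let $\Spec R$ be a branch at $X_0$ dominating $Z$, and extend $L$ over it. Then $h_L\in\fm$. By Section~\ref{Stails}, the curve at each generic point of $t=0$ is the union of an elliptic curve and the generic curve of a component of a $p$-rank stratum in genus $g-1$. So $h_L\ne0$ at these points, by \eqref{Eboth} and Theorem~\ref{Tord}. By Krull's principal ideal theorem, there is then a point of $\Spec R$ with $h_L=0$ and $t\ne0$. The curve there is smooth. By semicontinuity, it has $p$-rank $f$ and its Prym has $p$-rank exactly $g-2$.
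\end{proof}

\section{The theta divisor}\label{Stheta}

\subsection{End of the proofs}

Let $F_{X/k}:X\to X^1$ be the relative Frobenius of a smooth curve, and put $B=(F_{X/k})_*\cO_X/\cO_{X^1}$. Raynaud's divisor $\Theta_X\subset J_{X^1}$ is supported on the line bundles $M$ with $H^0(X^1,B\otimes M)\ne0$ \cite[Section 4]{Ra}. Let $M$ be the base change to $X^1$ of a non-trivial torsion bundle $L$. There is an exact sequence
\[0\to M\to(F_{X/k})_*L^p\to B\otimes M\to0,\]
and $H^0(X,L^p)=0$. So $H^0(X^1,B\otimes M)$ is the kernel of the linearization of $F$ on $H^1(X,L)$. In other words, $M\in\Theta_X$ if and only if $h_L=0$.

Theorem~\ref{T1}(2) therefore follows from Theorem~\ref{Tord}. The locus in Theorem~\ref{T2}(2) is the image of the divisor $h_L=0$ under the finite map $\Pi_2$, and this divisor is non-empty by Theorem~\ref{Talm}. This completes the proofs of Theorems~\ref{T1} and~\ref{T2}. \qed

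\subsection{Relation to earlier work}

The use of covers which are non-trivial on both components, as in \eqref{Eboth}, is the method of \cite{OP}, which follows \cite{Na}. The inductive step of Theorem~\ref{Talm} is a variant of the one in \cite[Section 7]{OP}. It needs no genus three base case and no dimension bounds for the strata of $\mathcal R_{g,2}$. The genus two degree count is a version, for a single component, of the enumeration in \cite[Section 6]{FvdG}. We do not treat the further application in \cite{OP} to Pryms of smaller $p$-rank.

Lemma~\ref{Lmatrix} is analogous to the classical expansion of the period matrix at a separating node \cite[Chapter III]{Fay}. The first-order computation in Lemma~\ref{Lsmooth} goes back to Koblitz \cite{Ko}, and the use of a cyclic vector when $a=1$ is familiar from Oort's work \cite{Oo}. Theorem~\ref{Tirr} is the mod $\ell$ part of \cite[Theorem 4.5]{AP08}. Its base cases, and the idea of generating $\Sp_{2g}$ by two copies of $\Sp_{2g-2}$, are taken from that paper.

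The new steps are Propositions~\ref{Pkey} and~\ref{Pbranch}. The first makes ordinarity independent of monodromy. This is why Theorem~\ref{Tord} also covers $(g,f)=(2,0)$, where the monodromy theorem does not apply. Its assertion about $a$-numbers was proved for $g\le3$ in \cite{Pr}, and for $(g,p)=(4,2)$ in \cite{Dr}.

\end{document}
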